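\documentclass[12pt]{article}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\newcommand{\Set}{\mathsf{Set}}
\newcommand{\Top}{\mathsf{Top}}
\newcommand{\Vect}{\mathsf{Vect}}
\newcommand{\Ch}{\mathsf{Ch}}
\newcommand{\id}{\mathsf{id}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\dn}{\mathord{\downarrow}}
\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator{\rk}{rk}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title{Smallness in Homotopy Theory}
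\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Quillen's small objects are tested on well-ordered chains, and the presentable objects of Gabriel and Ulmer on all sufficiently directed diagrams. When does this difference disappear up to homotopy, so that a model category with small generators is Quillen equivalent to a combinatorial one? Beyond the case of presentable generators, the general positive results in the literature assume Vop\v{e}nka's principle.

We prove in ZFC that every finitely generated model category has a combinatorial model. For arbitrary small generators, and cofibrations that are effective monomorphisms, we show that the question is independent of ZFC, relative to large cardinals. The positive answer is equivalent to a statement about indecomposable ultrafilters, and it holds in the constructible universe. It is the negative answer that needs large cardinals. When it holds, it is witnessed by a proper stable model category whose homotopy category is not well generated.
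\end{abstract}

\medskip
{\it Keywords:} small object, presentable object, combinatorial model category, cellular model category, well generated category, indecomposable ultrafilter, linearly Lindel\"of space.

{\it Mathematics Subject Classification:} 18N40, 18C35, 03E35, 03E55, 54D20.

\section{\small Introduction}

Let $\lambda$ be a regular cardinal. An object $A$ is \emph{$\lambda$-small} w.r.t.\ a class of morphisms if $\hom(A,-)$ preserves the colimit of every continuous chain of such morphisms whose length has cofinality at least $\lambda$. It is \emph{small} if this holds for some $\lambda$, and \emph{finitely small} if it holds for $\lambda=\aleph_0$. This is what Quillen's small object argument \cite{Q} requires. Gabriel and Ulmer \cite{GU} ask for more: their $\lambda$-presentable and $\lambda$-generated objects are tested on $\lambda$-directed diagrams.

Ad\'amek, Hu\v{s}ek, Rosick\'y and Tholen \cite{AHRT} compared these notions in categories of topological spaces, mostly for $\lambda=\aleph_0$. There, directed colimits can usually be reduced to chains, although they found an exception for embeddings of T$_1$-spaces. For uncountable $\lambda$ the reduction breaks down at singular cardinals of small cofinality. We ask what this breakdown means for homotopy theory.

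A model category is \emph{combinatorial} if it is cofibrantly generated and locally presentable. The category $\Top$ is far from being so, since its presentable objects are discrete (\cite{GU}, and Section 2 of \cite{AHRT}). It is nevertheless Quillen equivalent to a combinatorial model category. Following Dugger \cite{D1,D2}, a \emph{small presentation} of a model category $\M$ is a left Quillen equivalence to $\M$ from a category of simplicial presheaves, with its projective model structure localized at a set of maps. Such a localization is combinatorial.

Raptis \cite{Ra} stated that, under Vop\v{e}nka's principle, every cofibrantly generated model category has a combinatorial model. Rosick\'y \cite{Ro} asked for the set-theoretical status of this statement. Raptis and Rosick\'y \cite{RR} later corrected a mistake in that work and proved two theorems. A small presentation exists if the generating sets consist of maps between presentable objects. And, \emph{assuming Vop\v{e}nka's principle}, it exists under a strengthened smallness condition, which all finitely generated model categories satisfy.

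We return to Quillen's own notion. In a model category, `small' will always mean small w.r.t.\ cofibrations.

\begin{definition}
A cofibrantly generated model category \emph{has small generators} if its generating cofibrations $I$ and generating trivial cofibrations $J$ can be chosen so that the domains and codomains of $I$, and the domains of $J$, are small. We call these objects the \emph{generators}. \emph{Finitely small generators} are defined in the same way.
\end{definition}

This asks a little more than cofibrant generation, in the same way as Hovey's finitely generated model categories \cite{Ho} and Hirschhorn's cellular ones \cite{Hi} do. It is automatic if every object is small, as in $\Top$.

\subsection{{\small Finitely small generators}}

Our first result removes Vop\v{e}nka's principle from the finitely generated case of \cite{RR}.

\begin{theorem}\label{A}
Every model category with finitely small generators has a small presentation. In particular, every finitely generated model category is Quillen equivalent to a combinatorial one.
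\end{theorem}

\subsection{{\small Small generators}}

For larger $\lambda$ we assume that the cofibrations are \emph{effective monomorphisms}, that is, equalizers of their cokernel pairs. Embeddings of spaces are effective, and so are the monomorphisms of a topos or an abelian category. The model categories with small generators and such cofibrations are obtained from Hirschhorn's definition of a \emph{cellular} model category \cite[12.1.1]{Hi} by replacing `compact' with `small'.

For a regular cardinal $\theta$, an ultrafilter $U$ on a set $X$ is \emph{$\theta$-indecomposable} if every map $X\to\theta$ is bounded on some member of $U$. We say that $U$ is \emph{indecomposable from $\lambda$ on} if this holds for all regular $\theta\geq\lambda$. Consider the following principle.
\begin{itemize}
\item[(U)] For every $\lambda$ there is a cardinal $\kappa$ such that every ultrafilter that is indecomposable from $\lambda$ on has a member of cardinality less than $\kappa$.
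\end{itemize}
Our main result says that (U) is exactly what is at stake.

\begin{theorem}\label{B}
Let $\mathfrak M$ be the collection of all model categories with small generators whose cofibrations are effective monomorphisms. The following are equivalent.
\begin{itemize}
\item[{\rm(1)}] The principle {\rm(U)} holds.
\item[{\rm(2)}] Every member of $\mathfrak M$ has a small presentation.
\item[{\rm(3)}] Every member of $\mathfrak M$ is cellular.
\item[{\rm(4)}] Every proper stable member of $\mathfrak M$ is connected to a combinatorial model category by a zigzag of Quillen equivalences.
\item[{\rm(5)}] Every proper stable member of $\mathfrak M$ has a well generated homotopy category, in the sense of Neeman \cite{Ne}.
\end{itemize}
\end{theorem}

\subsection{{\small The set-theoretical status}}

Theorems of Donder, Prikry and Magidor now decide the matter.

\begin{theorem}\label{C}
The statements of Theorem \ref{B} hold if there is no inner model with a measurable cardinal, in particular if $V=L$. If a strongly compact cardinal is consistent with ZFC, then so is their failure.
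\end{theorem}

So the positive answer to this form of Rosick\'y's question has no large cardinal strength, and it does not imply Vop\v{e}nka's principle. The following table summarizes the situation.

\begin{center}
\begin{tabular}{c|c|c}
generators & cofibrations & combinatorial model\\ \hline
presentable & arbitrary & always \cite{RR}\\ \hline
finitely small & arbitrary & always\\ \hline
small & effective monos & always iff (U)\\ \hline
small, stable case & effective monos & always iff (U)
\end{tabular}
\end{center}

Sections 2 and 3 give a criterion for small presentations. Theorem \ref{A} is proved in Section 4, Theorem \ref{B} in Sections 5 and 6, and Theorem \ref{C} in Section 7. Section 8 compares chains and directed diagrams for sets and for spaces. There we also show that, under GCH, normal \v{C}ech-complete linearly Lindel\"of spaces are Lindel\"of.

\section{\small Cell diagrams and bounded objects}

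Throughout, $\M$ is a locally small, complete and cocomplete model category, and regular cardinals are infinite. The diagrams below are a form of Lurie's good diagrams \cite[A.1.5]{Lu}. They were developed by Makkai, Rosick\'y and Vok\v{r}\'inek \cite{MRV}, and they were applied to small presentations in \cite{RR}.

For an element $p$ of a poset $P$ we put $\dn p=\{q\mid q\leq p\}$. We say that $P$ has \emph{size bound $\rho$} if $|\dn p|<\rho$ for all $p$. Given an object $W$, a functor $X:P\to W/\M$ and a down-set $S\subseteq P$, we write $X(S)$ for the colimit of $X|_S$ in $W/\M$, regarded as an object of $\M$. Thus $X(\emptyset)=W$ and $X(\dn p)=X_p$.

\begin{definition}
A \emph{cell diagram} is a functor $X:P\to W/\M$ such that $P$ is well-founded and all the maps $X(\dn p\setminus\{p\})\to X_p$ are cofibrations. We call these maps its \emph{links}.
\end{definition}

When $W$ is initial, cell diagrams are the Reedy cofibrant diagrams on the direct category $P$; see \cite[5.1]{Ho}. The restriction of a cell diagram to a down-set is a cell diagram.

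\begin{lemma}\label{unions}
For a cell diagram $X$, the functor $S\mapsto X(S)$ sends directed unions to colimits, and $X(S\cup T)$ is the pushout of $X(S)$ and $X(T)$ under $X(S\cap T)$. For $S\subseteq T$, the map $X(S)\to X(T)$ is a transfinite composite of pushouts of the links at the elements of $T\setminus S$. In particular it is a cofibration.
\end{lemma}

\begin{proof}
The first sentence follows by comparing cocones, since every arrow of a union of down-sets lies in one of them. For the second, well-order $T\setminus S$ compatibly with the order of $P$ and add its elements one at a time. When $p$ is added to a down-set $S'$, we have $S'\cap\dn p=\dn p\setminus\{p\}$. So this step is a pushout of the link at $p$.
\end{proof}

\begin{definition}
An object $A$ is \emph{bounded} if for every regular $\rho$ there is a regular $\kappa$ such that the canonical map
$$\colim_{|S|<\kappa}\hom(A,X(S))\longrightarrow\hom(A,X(P))$$
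is bijective for every cell diagram $X$ on a poset $P$ with size bound $\rho$. Here $S$ ranges over down-sets. We say that $\kappa$ \emph{works for $A$ and $\rho$}.
\end{definition}

If $\kappa$ works, then so does every regular $\kappa'\geq\kappa$. To see this, apply the definition both to $P$ and to its down-sets of cardinality less than $\kappa'$. Presentable objects are small and bounded. It is essential for us that $\kappa$ may depend on $\rho$, because (U) gives no more than that.

\begin{lemma}\label{closure}
The small objects and the bounded objects are each closed under colimits and retracts. Hence, if the domains and codomains of the generating cofibrations are small and bounded, so is every cofibrant object.
\end{lemma}

\begin{proof}
Given a diagram of small or bounded objects, take a regular cardinal $\kappa$ that serves for all of its objects and exceeds the number of its arrows. Limits of that size commute in $\Set$ with $\kappa$-directed colimits. Both the chains of cofinality at least $\kappa$ and the poset of down-sets of cardinality less than $\kappa$ are $\kappa$-directed. This proves closure under colimits, and retracts are special colimits. Cofibrant objects are retracts of $I$-cell complexes, so the last claim follows by transfinite induction.
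\end{proof}

We handle the dependence of $\kappa$ on $\rho$ by grading. Let $\A$ be a set of small and bounded objects. Choose a regular $\lambda$ such that all of them are $\lambda$-small. Then choose a strictly increasing sequence $(\kappa_\alpha)_{\alpha\leq\lambda}$ of regular cardinals such that $\kappa_{\alpha+1}$ works for $A$ and $\kappa_\alpha$, for all $A\in\A$ and $\alpha<\lambda$.

A \emph{grading} of a poset $P$ is a monotone map $\rk:P\to\lambda$ with $|\dn p|<\kappa_{\rk p}$ for all $p$. Put $P_\alpha=\{p\mid\rk p\leq\alpha\}$. A down-set $S$ is \emph{admissible} if
$$S\subseteq P_\alpha\quad\text{and}\quad|S|<\kappa_{\alpha+1}\quad\text{for some }\alpha<\lambda.$$
The sets $\dn p$ are admissible, and so are finite unions of admissible down-sets.

\begin{lemma}\label{graded}
For every $A\in\A$ and every cell diagram $X$ on a graded poset $P$,
$$\hom(A,X(P))\cong\colim_{S\ \mathrm{admissible}}\hom(A,X(S)).$$
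\end{lemma}

\begin{proof}
The down-sets $\{p\mid\rk p<\alpha\}$, $\alpha<\lambda$, form a continuous chain with union $P$. By Lemma \ref{unions} and $\lambda$-smallness, $\hom(A,X(P))$ is the colimit of the sets $\hom(A,X(P_\alpha))$. The poset $P_\alpha$ has size bound $\kappa_\alpha$. So $\hom(A,X(P_\alpha))$ is the colimit of the sets $\hom(A,X(S))$ with $S\subseteq P_\alpha$ and $|S|<\kappa_{\alpha+1}$.
\end{proof}

The next lemma adapts the fat small object argument of \cite{MRV} to objects that need not be presentable.

\begin{lemma}\label{cells}
Let $I$ be a set of cofibrations with domains in $\A$. Let $W\to Y$ be the composite of a continuous chain $(Y_i)$ in which each $Y_i\to Y_{i+1}$ is a pushout of a coproduct of members of $I$. Then the set $P$ of all attached cells carries a graded order and a cell diagram $X$ with $X(P)=Y$. The predecessors of a cell belong to earlier stages, and its link is a pushout of the corresponding member of $I$.
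\end{lemma}

\begin{proof}
Let $P^i$ be the set of cells of $Y_i$. We define the structure on $P^i$ recursively, so that $X(P^i)=Y_i$. At limit stages we take unions.

A cell $p\in P^{i+1}\setminus P^i$ is given by a member $A\to A'$ of $I$ and a map $A\to Y_i$. By Lemma \ref{graded} this map factorizes through $X(S)$, for some $\alpha<\lambda$ and some down-set $S\subseteq P^i_\alpha$ with $|S|<\kappa_{\alpha+1}$. Make $S$ the set of strict predecessors of $p$, and put
$$\rk p=\alpha+1,\qquad X_p=X(S)+_AA'.$$
By Lemma \ref{unions}, adding $p$ to $P^i$ attaches the cell $p$ to $Y_i$ along the given map. Hence $X(P^{i+1})=Y_{i+1}$.
\end{proof}

\section{\small A criterion for small presentations}

We write $\M_\infty$ for the $\infty$-category obtained by inverting the weak equivalences of a cofibrantly generated model category $\M$. We use the following standard facts.
\begin{itemize}
\item[(F1)] $\M_\infty$ is locally small and cocomplete. For a small category $\C$, every functor $\C\to\M_\infty$ is equivalent to one induced by a functor $\C\to\M$. Homotopy colimits in $\M$, such as the colimits of Reedy cofibrant diagrams on well-founded posets, are colimits in $\M_\infty$. See \cite[Sections 7.7 and 7.9]{Ci}.
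\item[(F2)] If $B^\bullet$ is a cosimplicial resolution of $B$, then $\hom(B^\bullet,Y)$ models the mapping space from $B$ to $Y$, naturally in fibrant objects $Y$ \cite{DK}.
\item[(F3)] A Quillen adjunction induces an adjunction of $\infty$-categories, which is an equivalence precisely for Quillen equivalences \cite{MG}. If $\M$ is combinatorial, $\M_\infty$ is presentable (\cite{D2} and \cite[A.3.7.6]{Lu}).
\item[(F4)] A locally small cocomplete $\infty$-category is presentable if, for some $\kappa$, there is a set of $\kappa$-compact objects such that every object is the colimit of a small diagram with values in that set \cite[5.5.1.1]{Lu}. One may test $\kappa$-compactness on $\kappa$-directed posets \cite[Section 5.3.1]{Lu}.
\end{itemize}

\begin{proposition}\label{presentation}
If $\M$ is cofibrantly generated and $\M_\infty$ is presentable, then $\M$ has a small presentation.
\end{proposition}

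\begin{proof}
This is a translation of Dugger's method. Choose a small dense full subcategory $\D$ of $\M_\infty$. There is a small ordinary category $\C$ with a functor $\C\to\D$ that exhibits $\D$ as a localization of $\C$, namely the category of simplices of $\D$ \cite[Section 7.3]{Ci}. Write $\mathcal P(-)$ for presheaves of spaces. Both restriction functors
$$\M_\infty\to\mathcal P(\D)\to\mathcal P(\C)$$
are fully faithful. The left adjoint $L$ of their composite is the cocontinuous extension of $\C\to\M_\infty$. Since $\M_\infty$ is presentable, $L$ is the localization at a set $\Sigma$ of maps \cite[5.5.4.2]{Lu}.

Represent $\C\to\M_\infty$ by a functor $\gamma:\C\to\M$, using (F1). By \cite[2.3]{D1}, $\gamma$ extends, up to weak equivalence, to a left Quillen functor from the projective model category of simplicial presheaves on $\C$ to $\M$. Its derived functor is cocontinuous and agrees with $L$ on $\C$, so it is equivalent to $L$. Therefore the Quillen functor descends to the left Bousfield localization at $\Sigma$, and there it is a Quillen equivalence by (F3).
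\end{proof}

\begin{theorem}\label{criterion}
A cofibrantly generated model category whose generators are small and bounded has a small presentation.
\end{theorem}

\begin{proof}
By Proposition \ref{presentation}, it suffices to verify the condition in (F4).

(1) \emph{A generating set.} Apply Lemma \ref{cells} with $W$ initial and $\A$ the set of domains of $I$. It expresses every $I$-cell complex as the colimit of a Reedy cofibrant diagram $X$. By Lemma \ref{unions}, each $X_p$ is an $I$-cell complex with fewer than $\kappa_\lambda$ cells. Since $\M$ is locally small, such complexes form a set $\B$, up to isomorphism. Every object is weakly equivalent to an $I$-cell complex. So, by (F1), every object of $\M_\infty$ is a colimit of members of $\B$.

(2) \emph{New cardinals.} Choose a cosimplicial resolution $B^\bullet$ of each $B\in\B$. From now on, let $\A$ consist of all the objects $B^n$ and the domains of $J$. They are small and bounded, by Lemma \ref{closure} and by hypothesis. Choose $\lambda$ and $(\kappa_\alpha)$ anew for this set, and put $\kappa=\kappa_\lambda$. We prove that every $B\in\B$ is $\kappa$-compact. Let $Q$ be a $\kappa$-directed poset and $D:Q\to\M_\infty$ a diagram.

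(3) \emph{Reindexing.} We construct a graded poset $P$ and a monotone map $\pi:P\to Q$ by recursion on the rank. Let $P_0$ be the set $Q$ with the discrete order, with $\pi$ the identity map. Suppose that $P_\alpha$ is given. For every down-set $S\subseteq P_\alpha$ with $|S|<\kappa_{\alpha+1}$, adjoin an element $p$ of rank $\alpha+1$ whose set of strict predecessors is $S$. Let $\pi(p)$ be an upper bound of $\pi[S]$ in $Q$. There are no elements of limit rank.

The poset $P$ is well-founded and graded, and every admissible down-set has an upper bound. In particular $P$ is directed. For each $q\in Q$ the set $\{p\mid\pi(p)\geq q\}$ is a non-empty up-set of $P$. So it is directed and has a contractible nerve. Thus $\pi$ is cofinal \cite[4.1.3.1]{Lu}, and we may replace $D$ by $D\cdot\pi$.

(4) \emph{Compactness.} Represent $D\cdot\pi$ by a diagram $X:P\to\M$ that is Reedy cofibrant and objectwise fibrant. Then $X(P)$ represents its colimit. The sets $\dn p$ are cofinal among the admissible down-sets, so Lemma \ref{graded} gives
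$$\hom(A,X(P))\cong\colim_{p\in P}\hom(A,X_p)\qquad(A\in\A).$$
For the domains of $J$ this shows that $X(P)$ is fibrant. For the objects $B^n$ it gives
$$\hom(B^\bullet,X(P))\cong\colim_{p\in P}\hom(B^\bullet,X_p).$$
Directed colimits of simplicial sets are homotopy colimits. By (F2), the mapping space functor of $B$ therefore preserves the colimit of $D$.
\end{proof}

\section{\small Finite smallness}

Here we use the classical reduction of directed colimits to continuous chains; compare \cite[1.7]{AR} and Section 3 of \cite{AHRT}. It applies because every inclusion of down-sets induces a cofibration.

\begin{proposition}\label{finite}
Every finitely small object is bounded.
\end{proposition}

\begin{proof}
Let $A$ be finitely small and $X$ a cell diagram on $P$. For $G\subseteq P$, let $\dn G$ be the down-set generated by $G$. We claim that
$$\hom(A,X(\dn G))\cong\colim_{F\subseteq G\ \mathrm{finite}}\hom(A,X(\dn F)).$$
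For finite $G$ this is trivial. An infinite $G$ is the union of a continuous chain of subsets $G_i$ of smaller cardinality. By Lemma \ref{unions}, the objects $X(\dn G_i)$ form a continuous chain of cofibrations with colimit $X(\dn G)$, and $\hom(A,-)$ preserves that colimit. The claim follows by induction on $|G|$.

If $P$ has size bound $\rho$, then $|\dn F|<\rho$ for finite $F$. Applying the claim to $P$ and to its down-sets of cardinality less than $\rho$, we see that $\kappa=\rho$ works.
\end{proof}

Theorem \ref{A} follows from Proposition \ref{finite} and Theorem \ref{criterion}.

\begin{remark}
Finite smallness is much weaker than presentability. Spheres and discs are finitely small in the Quillen model structure on $\Top$ \cite[2.4]{Ho}. In positive dimensions they are not $\lambda$-generated for any $\lambda$, and they are not finitely small w.r.t.\ embeddings \cite[Sections 2 and 3]{AHRT}.
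\end{remark}

\section{\small Smallness and effective monomorphisms}

For uncountable $\lambda$, the induction above stops at the first cardinal beyond $\lambda$ of cofinality less than $\lambda$. We get past such cardinals by showing that the down-sets through which a given map factorizes form a filter. The first lemma is Hirschhorn's argument on intersections of subcomplexes \cite[Section 12.2]{Hi}.

\begin{lemma}\label{meet}
Suppose that cofibrations are effective monomorphisms, and let $X$ be a cell diagram on $P$. A map $A\to X(P)$ that factorizes through $X(S)$ and through $X(T)$ factorizes through $X(S\cap T)$.
\end{lemma}

\begin{proof}
Put $Z=X(S\cap T)$, $B=X(S)$ and $C=X(T)$, and let $u:A\to B$ and $v:A\to C$ be the two factorizations. They agree in $B+_ZC=X(S\cup T)$, since this object maps monomorphically to $X(P)$.

Let $i_1,i_2:B\to B+_ZB$ be the injections. The two induced maps
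$$B+_ZC\longrightarrow B+_ZB+_ZC$$
agree on $C$. Hence $i_1\cdot u$ and $i_2\cdot u$ agree in $B+_ZB+_ZC$. The map from $B+_ZB$ to that object is a pushout of $Z\to C$, so it is a cofibration and thus monic. Therefore $i_1\cdot u=i_2\cdot u$. Since $Z\to B$ is effective, $u$ factorizes through $Z$.
\end{proof}

\begin{lemma}\label{filter}
Assume {\rm(U)}. For all regular $\lambda$ and $\rho$ there is a regular $\kappa$ with the following property. Let $P$ be a poset with size bound $\rho$, and let $\Phi$ be a family of down-sets such that
\begin{itemize}
\item[{\rm(i)}] $\Phi$ contains $P$ and is closed under binary intersections;
\item[{\rm(ii)}] every continuous chain of down-sets that has regular length $\theta\geq\lambda$ and union $P$ has a member in $\Phi$.
\end{itemize}
Then $\Phi$ has a member of cardinality less than $\kappa$.
\end{lemma}

\begin{proof}
Put $\lambda'=\max(\lambda,\rho)$, and let $\kappa$ be a regular cardinal given by (U) for $\lambda'$. Suppose that all members of $\Phi$ have cardinality at least $\kappa$. By (i), there is an ultrafilter $U$ on the set $P$ that contains $\Phi$ and the complements of all sets of cardinality less than $\kappa$. We obtain a contradiction by showing that $U$ is indecomposable from $\lambda'$ on.

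Let $\theta\geq\lambda'$ be regular and $g:P\to\theta$ any map. For $i<\theta$ put
$$S_i=\{p\in P\mid \sup g[\dn p]<i\}.$$
These down-sets form a continuous chain. Their union is $P$, because $|\dn p|<\theta$ for all $p$. By (ii), some $S_i$ belongs to $\Phi$, hence to $U$. And $g$ is bounded on $S_i$.
\end{proof}

\begin{theorem}\label{positive}
Assume {\rm(U)}, and let the cofibrations of $\M$ be effective monomorphisms. Then every small object is bounded. If $\M$ has small generators, then it is cellular and has a small presentation.
\end{theorem}

\begin{proof}
Let $A$ be $\lambda$-small, let $\rho$ be regular, and take $\kappa$ from Lemma \ref{filter}. Consider a cell diagram $X$ on a poset $P$ with size bound $\rho$, and a map $u:A\to X(P)$. Let $\Phi$ consist of the down-sets $S$ such that $u$ factorizes through $X(S)$. Condition (i) is Lemma \ref{meet}. Condition (ii) follows from Lemma \ref{unions} and $\lambda$-smallness. So $u$ factorizes through some $X(S)$ with $|S|<\kappa$. Factorizations are unique because cofibrations are monic. Thus $A$ is bounded.

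Now let $\M$ have small generators. Theorem \ref{criterion} gives a small presentation. For cellularity, the only missing condition is that every domain and codomain $A$ of $I$ be \emph{compact} \cite[10.8.1]{Hi}. This means that there is a cardinal $\gamma$ such that every map from $A$ to a presented relative $I$-cell complex factorizes through a subcomplex with at most $\gamma$ cells. Apply Lemma \ref{cells} with $\A$ the set of these objects. For every down-set $S$, the attaching map of each cell in $S$ factorizes through the earlier cells of $S$. So $X(S)$ is a subcomplex whose set of cells is $S$. By Lemma \ref{graded} we may take $\gamma=\kappa_\lambda$.
\end{proof}

Hirschhorn's existence theorem \cite[4.1.1]{Hi} now yields:

\begin{corollary}
Assume {\rm(U)}. A left proper model category with small generators whose cofibrations are effective monomorphisms has a left Bousfield localization at every set of maps.
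\end{corollary}

\section{\small Smallness in an abelian category}

In this section we suppose that (U) fails for the regular cardinal $\lambda$. We call an ultrafilter \emph{indecomposable} if it is indecomposable from $\lambda$ on. Thus, for every $\kappa$, there is an indecomposable ultrafilter all of whose members have cardinality at least $\kappa$.

Let $k$ be the field with two elements and $\Vect$ the category of $k$-vector spaces. An ultrafilter $U$ on a set $X$ and a family $(v_x)_{x\in X}$ in a vector space $V$ define an element of the double dual:
$$\lim\nolimits_Uv_x\in V^{**},\qquad \varphi\longmapsto\lim\nolimits_U\varphi(v_x).$$
Let $FV\subseteq V^{**}$ consist of all such elements with $U$ indecomposable.

\begin{lemma}\label{functor}
{\rm(1)} $F$ is an exact additive endofunctor of $\Vect$.

{\rm(2)} $F$ preserves colimits of chains of cofinality at least $\lambda$.

{\rm(3)} For every $\kappa$ there are a set $X$ and an element of $F(k^{(X)})$ that does not come from $F(k^{(S)})$ for any $S\subseteq X$ with $|S|<\kappa$.
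\end{lemma}

\begin{proof}
(1) Let $U$ and $U'$ be indecomposable ultrafilters on $X$ and $X'$. Then their Fubini product $U\otimes U'$ is indecomposable. Indeed, let $\theta\geq\lambda$ be regular and $g:X\times X'\to\theta$. For each $x$ choose a bound $h(x)<\theta$ for $g(x,-)$ on a member of $U'$, and then bound $h$ on a member of $U$. Since
$$\lim\nolimits_Uv_x+\lim\nolimits_{U'}v'_{x'}=\lim\nolimits_{U\otimes U'}(v_x+v'_{x'}),$$
the set $FV$ is a subspace. A linear map $f$ sends $\lim_Uv_x$ to $\lim_Uf(v_x)$. So $F$ is a subfunctor of the double dual, and hence additive. Additive functors on $\Vect$ are exact.

(2) We may assume that $V=\colim_{i<\theta}V_i$ with $\theta\geq\lambda$ regular. Consider $\lim_Uv_x\in FV$. Each $v_x$ comes from some $V_{g(x)}$, and $g$ is bounded by some $i$ on a member of $U$. So the element comes from $FV_i$. Hence $\colim FV_i\to FV$ is surjective.

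Suppose that $t\in FV_i$ vanishes in $FV$. By exactness $t\in FK$, where $K$ is the kernel of $V_i\to V$. Now $K$ is the union of the chain of kernels $K_j$ of the maps $V_i\to V_j$. By the surjectivity just proved, $t\in FK_j$ for some $j$. Thus $t$ vanishes in $FV_j$.

(3) Take an indecomposable ultrafilter $U$ on a set $X$ with no member of cardinality less than $\kappa$. Let $t=\lim_Ue_x$, where $(e_x)$ is the basis of $k^{(X)}$. Given $S$ with $|S|<\kappa$, define a linear form by $\varphi(e_x)=0$ for $x\in S$ and $\varphi(e_x)=1$ otherwise. Then $t(\varphi)=1$, whereas every element coming from $F(k^{(S)})$ vanishes at $\varphi$.
\end{proof}

\begin{example}\label{abelian}
Let $\E$ be the comma category of triples $(V,W,s)$, where $V$ and $W$ are vector spaces and $s:FV\to W$ is linear. Since $F$ is exact, kernels and cokernels are formed componentwise, and $\E$ is abelian. Products are componentwise as well. The coproduct of objects $(V_i,W_i,s_i)$ has first component $\bigoplus V_i$, and its second component is the pushout of
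$$F\bigl(\textstyle\bigoplus V_i\bigr)\longleftarrow\bigoplus FV_i\longrightarrow\bigoplus W_i.$$
So $\E$ is complete and cocomplete. By Lemma \ref{functor}(2), colimits of chains of cofinality at least $\lambda$ are componentwise.

The two components are represented by $G_1=(k,Fk,\id)$ and $G_2=(0,k,0)$. Hence $G=G_1\oplus G_2$ is a projective generator, and it is $\lambda$-small w.r.t.\ all morphisms. The copower $G_1^{(X)}$ is $(k^{(X)},F(k^{(X)}),\id)$. So $F(k^{(X)})$ is a direct summand of $\hom(G,G^{(X)})$, naturally in $X$. Lemma \ref{functor}(3) therefore gives:
\begin{itemize}
\item[$(*)$] For every $\kappa$ there is a morphism $G\to G^{(X)}$ that does not factorize through $G^{(S)}$ for any $S\subseteq X$ with $|S|<\kappa$.
\end{itemize}
\end{example}

The model structure in the next theorem is the usual projective one; compare Christensen and Hovey \cite{CH}.

\begin{theorem}\label{negative}
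The category $\Ch(\E)$ of unbounded complexes has a proper stable model structure with small generators, whose weak equivalences are the quasi-isomorphisms and whose cofibrations are effective monomorphisms. Its homotopy category is not well generated. It is not cellular, and no zigzag of Quillen equivalences connects it to a combinatorial model category.
\end{theorem}

\begin{proof}
The functor $\hom(G,-):\Ch(\E)\to\Ch(\Vect)$ has the left adjoint $-\otimes_kG$. It preserves and reflects epimorphisms and quasi-isomorphisms, because $G$ is a projective generator. The left adjoint sends the standard generating sets \cite[2.3]{Ho} to
$$I=\{S^{n-1}G\to D^nG\mid n\in\mathbb Z\},\qquad J=\{0\to D^nG\mid n\in\mathbb Z\}.$$
The complexes $S^nG$ and $D^nG$ represent the $n$-cycles and the $n$-chains of $\hom(G,-)$. So they are $\lambda$-small w.r.t.\ all morphisms. A relative $J$-cell complex has the form $Y\to Y\oplus D$ with $D$ contractible, so it is a quasi-isomorphism. Kan's transfer theorem \cite[11.3.2]{Hi} now gives a model structure generated by $I$ and $J$. Its weak equivalences are the quasi-isomorphisms and its fibrations are the epimorphisms.

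In each degree, a relative $I$-cell complex is a coproduct injection. So cofibrations are monomorphisms, and these are effective in an abelian category. Properness follows from the long exact homology sequence. The suspension is the shift, so the model structure is stable.

The objects $G^{(X)}$, placed in degree $0$, are cofibrant. They are the copowers of $G$ in the homotopy category and in $\Ch(\E)_\infty$. By adjunction, the homotopy classes of maps $G\to Y$ form the group $H_0\hom(G,Y)$. Hence $(*)$ remains true in the homotopy category. This has three consequences.

First, in a well generated category every object $A$ has a cardinal $\kappa$ such that each map from $A$ to a coproduct factorizes through fewer than $\kappa$ summands \cite[8.4.2]{Ne}. So the homotopy category is not well generated.

Second, $G^{(X)}$ is the $\kappa$-filtered colimit in $\Ch(\E)_\infty$ of the objects $G^{(S)}$ with $|S|<\kappa$. So $G$ is not $\kappa$-compact for any regular $\kappa$. Thus $\Ch(\E)_\infty$ is not presentable, and (F3) excludes a zigzag.

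Third, suppose that the model category were cellular for some choice of generating sets. Then the cofibrant object $G$ would be compact \cite[Section 12.3]{Hi}, with some bound $\gamma$. Write $G$ as a retract of a cell complex $Y$. Every composite $G\to G^{(X)}\to Y^{(X)}$ would factorize through a subcomplex with at most $\gamma$ cells, hence through some $Y^{(S)}$ with $|S|\leq\gamma$. Retracting onto $G^{(X)}$ contradicts $(*)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
By Theorem \ref{positive}, (1) implies (2) and (3). Clearly (2) implies (4). Next, (4) implies (5), since stable combinatorial model categories have well generated homotopy categories \cite{Ro2}. If (1) fails, then (3) and (5) fail by Theorem \ref{negative}.
\end{proof}

\section{\small The status of the principle (U)}

Theorem \ref{C} consists of the two propositions below. Both are consequences of known results in set theory.

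An ultrafilter on a cardinal $\mu$ is \emph{uniform} if all of its members have cardinality $\mu$. It is \emph{regular} if it has members $A_i$, $i<\mu$, such that every point lies in $A_i$ for only finitely many $i$. Donder \cite{Do} proved that, if there is no inner model with a measurable cardinal, then every uniform ultrafilter on a singular cardinal is regular.

\begin{proposition}
If there is no inner model with a measurable cardinal, then {\rm(U)} holds, with $\kappa=\lambda$ for every regular $\lambda$.
\end{proposition}

\begin{proof}
Let $U$ be indecomposable from $\lambda$ on, and suppose that the least cardinality $\mu$ of its members is at least $\lambda$. By restricting $U$, we may assume that it is a uniform ultrafilter on $\mu$. If $\mu$ is regular, the identity map of $\mu$ contradicts indecomposability.

So $\mu$ is singular, and we have sets $A_i$ witnessing that $U$ is regular. Put $g(x)=\sup\{i<\lambda\mid x\in A_i\}$. This supremum is taken over a finite set, so $g$ maps $\mu$ to $\lambda$. For each $i<\lambda$ we have $g\geq i$ on $A_i\in U$. Hence $g$ is not bounded on any member of $U$, a contradiction.
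\end{proof}

The next lemma is due to Prikry \cite{Pr}; we include the short proof. Conditions in Prikry forcing are written as pairs $(s,B)$ of a finite stem and a set of measure one. For the basic properties of this forcing see \cite[Section 1]{Gi}.

\begin{lemma}\label{prikry}
Let $N$ be a normal measure on $\mu$. In the extension by Prikry forcing for $N$, every map $g:\mu\to\theta$ with $\theta<\mu$ takes only countably many values on some member of $N$.
\end{lemma}

\begin{proof}
Fix a name for $g$ that is forced to be a map $\mu\to\theta$. Let $s$ be a stem and $\alpha<\mu$. By the Prikry property and $\mu$-completeness, some condition $(s,B_{s,\alpha})$ forces a value $c(s,\alpha)$ for $g(\alpha)$. For each $s$, choose $A_s\in N$ on which $c(s,-)$ has a constant value $c(s)$. By normality, $N$ contains the set
$$A=\{\beta<\mu\mid \beta\in A_s\cap B_{s,\alpha}\text{ for all finite }s\subseteq\beta\text{ and all }\alpha<\beta\}.$$
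The Prikry sequence $C$ lies in $A$ from some $\alpha_0$ on. Let $\alpha\in A\setminus C$ with $\alpha\geq\alpha_0$, and put $s=C\cap\alpha$. Then $C\setminus s\subseteq B_{s,\alpha}$, so $(s,B_{s,\alpha})$ is in the generic filter. Hence $g(\alpha)=c(s,\alpha)=c(s)$. As $C$ is countable, $g$ takes countably many values on $A\setminus\alpha_0$.
\end{proof}

\begin{proposition}
If a strongly compact cardinal is consistent with ZFC, then so is the failure of {\rm(U)} for $\lambda=\aleph_1$.
\end{proposition}

\begin{proof}
Let $\delta$ be strongly compact. Let $V'$ be the extension by Magidor's iteration of Prikry forcing through the measurable cardinals below $\delta$. We use two properties of this iteration; see \cite{Ma} and \cite[Section 6]{Gi}.
\begin{itemize}
\item[(a)] The cardinal $\delta$ remains strongly compact, hence inaccessible, in $V'$.
\item[(b)] Let $\mu<\delta$ be measurable and not a limit of measurable cardinals. Then the iteration factorizes into a forcing of cardinality less than $\mu$, Prikry forcing for a normal measure $N$ on $\mu$, and a forcing that adds no subsets of $\mu$.
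\end{itemize}
Fix $\mu$ as in (b) and work in $V'$. There $\mu$ is a cardinal of countable cofinality, and the members of $N$ have cardinality $\mu$. So $N$ extends to a uniform ultrafilter $U$ on $\mu$. By (b) and Lemma \ref{prikry}, $U$ is $\theta$-indecomposable for every uncountable regular $\theta<\mu$. For regular $\theta>\mu$ this is trivial. Thus $U$ is indecomposable from $\aleph_1$ on.

Such cardinals $\mu$ are unbounded in $\delta$. By (a), the sets of $V'$ of rank less than $\delta$ form a model of ZFC, and (U) fails in it.
\end{proof}

We have not determined the exact consistency strength of the failure of (U), nor whether Vop\v{e}nka's principle implies (U).

\section{\small Further comparisons of chains and directed diagrams}

\subsection{\small What does (U) say about sets?}

The same principle governs the difference between the two kinds of smallness in universal algebra.

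\begin{proposition}
The principle {\rm(U)} holds if, and only if, every functor $\Set\to\Set$ that preserves colimits of all continuous chains of sufficiently large cofinality is accessible. The same is true with `monad' in place of `functor'.
\end{proposition}

\begin{proof}
Assume (U), and let $H$ preserve colimits of continuous chains of cofinality at least $\lambda$. Given $t\in HX$ and $x_0\in X$, let $\Phi$ consist of all $S\subseteq X$ such that $t$ comes from $H(S\cup\{x_0\})$. Set functors preserve non-empty binary intersections \cite{Tr}. So Lemma \ref{filter} applies to the discrete poset $X$. It gives a cardinal $\kappa$, independent of $X$ and $t$, such that $t$ comes from a subset of cardinality less than $\kappa$. For set functors this implies accessibility \cite{AP}.

If (U) fails, consider the monad $X\mapsto\hom(G,G^{(X)})$ given by Example \ref{abelian}. It preserves colimits of chains of cofinality at least $\lambda$, and it is not accessible by $(*)$.
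\end{proof}

\subsection{\small When are $\aleph_1$-small spaces $\aleph_1$-generated?}

In $\Top$, finite smallness and finite generation w.r.t.\ open embeddings both mean compactness \cite[Section 3]{AHRT}. The argument given there also shows that the $\aleph_1$-generated spaces w.r.t.\ open embeddings are the Lindel\"of spaces. The $\aleph_1$-small ones are the \emph{linearly Lindel\"of} spaces, in which every open cover that is a chain has a countable subcover.

These two classes differ \cite{Mi}, even among locally compact Hausdorff spaces \cite{Ku}. Nyikos proved that it is consistent, relative to large cardinals, that they agree for locally compact normal spaces; see \cite{Pe}. We show that large cardinals are not needed, and that local compactness can be weakened to \v{C}ech-completeness.

\begin{theorem}
Assume GCH. Every normal \v{C}ech-complete linearly Lindel\"of space is Lindel\"of.
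\end{theorem}

\begin{proof}
Let $X$ be a counterexample. Linear Lindel\"ofness implies that an open cover whose cardinality has uncountable cofinality has a subcover of smaller cardinality. Let $\U$ be an open cover without a countable subcover, of least possible cardinality $\mu$. Then $\mu$ is singular of countable cofinality. By minimality, every closed subspace of weight less than $\mu$ is Lindel\"of. Recall that a regular space of density $d$ has weight at most $2^d$.

(1) For each countable $\mathcal V\subseteq\U$, choose a point outside $\bigcup\mathcal V$. There are at most $\mu^+$ such points, and we replace $X$ by their closure. This preserves everything said so far. Now $X$ has weight at most $\mu^{++}$, so every open cover has a subcover of cardinality at most $\mu$.

By regularity and \v{C}ech-completeness \cite[3.9.2]{En}, there are therefore open covers $\mathcal H_i$, $i<\omega$, of cardinality at most $\mu$ with the following property. A sequence has a cluster point whenever, for each $i$, some member of $\mathcal H_i$ contains all but finitely many of its terms.

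(2) Write $\U=\bigcup_n\U_n$ and $\bigcup_i\mathcal H_i=\bigcup_n\mathcal G_n$ as increasing unions of families of cardinality less than $\mu$. The closed sets $D_n=X\setminus\bigcup\U_n$ decrease and have empty intersection.

For each finite $\mathcal T\subseteq\mathcal G_n$ and each countable $\mathcal V\subseteq\U_n$, choose a point of $\bigcap\mathcal T\setminus\bigcup\mathcal V$ if there is one. Let $K_n$ be the closure of the set of these points. By GCH it has weight less than $\mu$, so it is Lindel\"of. The family $(D_n)$ is locally finite. Hence
$$B=\bigcup_n(K_n\cap D_n)$$
is closed and Lindel\"of.

(3) Cover $B$ by open sets $O_j$, $j<\omega$, such that each $\overline{O_j}$ misses some $D_{n_j}$. By normality there is an open set $O\supseteq B$ with $\overline O\subseteq\bigcup_jO_j$. Put
$$W_n=O\setminus\bigcup\{\overline{O_j}\mid j\leq n\text{ and }n_j\leq n\}.$$
These open sets decrease, $W_n$ contains $K_n\cap D_n$, and $\bigcap_n\overline{W_n}=\emptyset$.

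(4) The Lindel\"of set $K_n\setminus W_n$ misses $D_n$. So it is covered by a countable family $\mathcal V_n\subseteq\U_n$. Since $\U$ has no countable subcover, there is a point $x$ outside all the sets $\bigcup\mathcal V_n$. Choose $H_i\in\mathcal H_i$ containing $x$, and put $\mathcal T_n=\{H_i\mid i\leq n\}\cap\mathcal G_n$.

The set $\bigcap\mathcal T_n\setminus\bigcup\mathcal V_n$ contains $x$. By (2) it contains a point $x_n\in K_n$, and then $x_n\in W_n$. Each $H_i$ contains all but finitely many $x_n$. By (1) the sequence $(x_n)$ has a cluster point. That point lies in $\bigcap_n\overline{W_n}$, which is impossible.
\end{proof}

\end{document}
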